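\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathcal G}
\newcommand{\la}{\lambda}
\newcommand{\qbi}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Incidence matrices of submodules over finite chain rings and Kantor's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The purpose of this article is to determine all the pairs of types $(\sigma,\tau)$ for which the inclusion matrix between the submodules of type $\sigma$ and those of type $\tau$ in a free module over a finite chain ring has maximal rank over $\Q$. For a finite field, this is a classical theorem of Kantor. For chain rings such as $\Z/p^k\Z$, Landjev and Vandendriessche treated free submodules and showed that the rank is not always maximal. We prove a necessary and sufficient condition, valid for all types and in all dimensions, which involves only the multiplicities of the two partitions. The proof relies on an extremal Fourier coefficient and requires no classification of embeddings of modules. As consequences, we list the invertible inclusion matrices, and we obtain an orbit theorem and a Fisher type inequality in projective Hjelmslev geometries.
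\end{abstract}

\maketitle

\section{Introduction}

In this work, we study the matrices which record the inclusions between two families of submodules of a free module over a finite chain ring, the basic example being the subgroups of $(\Z/p^k\Z)^n$. For subsets of two given sizes in a finite set, the rank of the inclusion matrix over $\Q$ is always as large as possible (Gottlieb \cite{Got66}), and the same is true for subspaces of two given dimensions in a finite vector space (Kantor \cite{Kan72}). Over a chain ring, the dimension is replaced by an integer partition, the type of the submodule, and the situation is different. Landjev and Vandendriessche \cite{LV14} extended Kantor's theorem to the case where the smaller submodules are free, and they gave two types for which the rank is not maximal. To our knowledge, the problem of deciding for which pairs of types Kantor's theorem remains true has been open since then. We solve it here for all finite chain rings, commutative or not.

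The main step consists in attaching Fourier coefficients to a function on submodules, and in looking at a nonzero coefficient which is extremal in a suitable sense. Such a coefficient has a strong invariance property, and this makes a triangularity argument possible. We obtain in this way the maximality of the rank when the larger type is deduced from the smaller one by adding parts. The remaining cases are reduced to this one by a factorization along the columns of the partitions. When our criterion fails, we construct an explicit vector in the kernel.\medskip

The plan of the article is the following. In Section~\ref{motivations}, we define the matrices, state the main result and compare it with earlier work. Section~\ref{prelim} collects the facts about partitions and modules that we use, together with a counting lemma. The argument on Fourier coefficients is carried out in Section~\ref{fourier}, and the proof of the main result is completed in Section~\ref{proof}. In Section~\ref{consequences}, we give applications to invertibility, orbits and designs.

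\section{Incidence matrices over chain rings and motivations}\label{motivations}

In the whole paper, $R$ is a finite chain ring, that is, a finite ring whose left ideals form a chain. Its radical is of the form $J=R\theta=\theta R$, its residue field is $R/J=\F_q$, and its length $k\geq1$ is the least integer such that $J^k=0$. Modules are finite left modules, and $M$ denotes a free $R$-module of rank $n$.

\subsection{Definitions of the incidence matrices}
Any module is isomorphic to $R/J^{\la_1}\oplus R/J^{\la_2}\oplus\cdots$ for a unique partition $\la=(\la_1\geq\la_2\geq\cdots)$ with $\la_1\leq k$, called its \emph{type} (or its shape). We write $\mu\subseteq\la$ when $\mu_j\leq\la_j$ for all $j$. The types of the submodules of $M$ are the partitions $\la\subseteq(k^n)$. We regard them as having exactly $n$ parts, some of which may be zero, and we set
$$
m_i(\la):=\#\{1\leq j\leq n\mid\la_j=i\}\qquad(0\leq i\leq k).
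$$
Note that the multiplicity $m_0(\la)$ is included, and that it depends on $n$.

Let $\G_\la=\G_\la(M)$ be the set of submodules of $M$ of type $\la$. These sets form the projective Hjelmslev geometry of $M$.

\begin{definition}
For $\sigma\subseteq\tau\subseteq(k^n)$, the \emph{incidence map} $\Phi_{\sigma,\tau}\colon\C^{\G_\sigma}\to\C^{\G_\tau}$ is given by
$$
(\Phi_{\sigma,\tau}f)(K)=\sum_{H\in\G_\sigma,\ H\subseteq K}f(H)\qquad(K\in\G_\tau).
$$
\end{definition}

The matrix of $\Phi_{\sigma,\tau}$ is the inclusion matrix between $\G_\sigma$ and $\G_\tau$. Its entries are $0$ and $1$, so its rank is the same over $\Q$ and over $\C$. This rank is maximal exactly when $\Phi_{\sigma,\tau}$ is injective or surjective.

\subsection{Motivations}
For $k=1$, Kantor's theorem \cite{Kan72} says that the map from the subspaces of dimension $s$ to those of dimension $t>s$ is injective if $s+t\leq n$ and surjective if $s+t\geq n$. For arbitrary $k$, the result of Landjev and Vandendriessche \cite{LV14} is that $\Phi_{\sigma,\tau}$ is injective when $\sigma=(k^s)$ and $(k^s)\subseteq\tau\subseteq(k^{n-s})$. We prove the following general statement.

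\begin{theorem}\label{main}
Let $R$ be a finite chain ring of length $k$, and let $\sigma\subseteq\tau\subseteq(k^n)$.
\begin{itemize}
\item[(i)] The rank of $\Phi_{\sigma,\tau}$ is $|\G_\sigma|$ if and only if
\begin{equation}\label{crit}
m_i(\tau)\geq\min\Big(m_i(\sigma),\ \sum_{j>i}m_j(\sigma)\Big)\qquad\text{for all }0\leq i\leq k.
\end{equation}
\item[(ii)] The rank of $\Phi_{\sigma,\tau}$ is $|\G_\tau|$ if and only if
\begin{equation}\label{critdual}
m_i(\sigma)\geq\min\Big(m_i(\tau),\ \sum_{j<i}m_j(\tau)\Big)\qquad\text{for all }0\leq i\leq k.
\end{equation}
\end{itemize}
\end{theorem}

In particular, the answer depends neither on $q$ nor on the choice of the ring of length $k$.\medskip

Let us explain why general types are harder than free ones. If $H$ is free, it is a direct summand of every module containing it, so there is essentially one way to embed it in a given module. This fails for other types. Bader and Onn \cite{BO07} decomposed the representations $\C^{\G_\sigma}$ of $\aut(M)$ for rectangular $\sigma$, and related the general case to the classification of embeddings of one module in another. That classification is a wild problem for large $k$ (see \cite{RS06}). Our proof uses only a preorder on these embeddings and never needs to list them.

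Two ingredients have well-known models. Choosing a Fourier coefficient with the largest possible support is in the spirit of Howe's notion of rank \cite{How82}, and characters of a group of transvections were used for the lattice of subspaces by Srinivasan \cite{Sri14}. The final triangularity argument goes back to the homomorphism counting of Lov\'asz \cite{Lov67}.

We do not compute the rank when it is not maximal. Moreover, we work in characteristic zero only. The rank modulo $p$ behaves very differently, as shown for points and hyperplanes by {\L}aba and Trainor \cite{LT24} and by Dvir \cite{Dvi26}.

\section{Integer partitions and modules over chain rings}\label{prelim}

\subsection{Notations and basic facts}
The conjugate of $\la\subseteq(k^n)$ has parts $\la'_i:=\#\{j\mid\la_j\geq i\}$, which are the lengths of the columns of $\la$. We use this formula for $0\leq i\leq k+1$, so that $\la'_0=n$, $\la'_{k+1}=0$ and
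$$
m_i(\la)=\la'_i-\la'_{i+1},\qquad\sum_{j>i}m_j(\la)=\la'_{i+1}.
$$
We denote by $\bar\la$ the partition obtained by deleting the first column of $\la$, and we set $\la^c:=(k-\la_n,\dots,k-\la_1)$. The type of the direct sum of two modules of types $\la$ and $\mu$ is denoted by $\la\cup\mu$; we have $(\la\cup\mu)'_i=\la'_i+\mu'_i$ for $i\geq1$. Whenever $\sigma$ and $\tau$ are fixed, we abbreviate
$$
s_i:=\sigma'_i,\qquad t_i:=\tau'_i.
$$

For a module $H$, put $H[i]:=\{x\in H\mid J^ix=0\}$ and $H^*:=\Hom_R(H,R)$. The submodule $H[1]$ is the socle of $H$. We have $J^iH=\theta^iH$. The following facts are standard (see \cite{HL00}, and \cite{Woo99} for the characters).
\begin{itemize}
\item[(a)] If $H$ has type $\la$, then $H[i]/H[i-1]$ and $J^{i-1}H/J^iH$ have dimension $\la'_i$ over $\F_q$. Both $JH$ and $H/H[1]$ have type $\bar\la$. The type of a submodule or of a quotient of $H$ is contained in $\la$.
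\item[(b)] For $H\in\G_\la(M)$, there is a basis $e_1,\dots,e_n$ of $M$ such that $H=\bigoplus_jJ^{k-\la_j}e_j$. Hence $\aut(M)$ is transitive on $\G_\la$, and $H$ lies in a free direct summand of $M$ of rank $\la'_1$.
\item[(c)] Free modules are injective, and $|H^*|=|H|$ for every module $H$. The map which sends $H\subseteq M$ to its annihilator in the free right module $M^*$ is an inclusion-reversing bijection from $\G_\la(M)$ onto $\G_{\la^c}(M^*)$.
\item[(d)] There is an additive character $\psi$ of $R$ whose kernel contains no nonzero one-sided ideal. Every additive character of $R$ is of the form $r\mapsto\psi(ra)$ with $a\in R$.
\end{itemize}
We fix such a character $\psi$. If $y$ is a nonzero element of a module $H$, then $\{\eta(y)\mid\eta\in H^*\}$ is a nonzero right ideal. As $|H^*|=|H|$, we deduce the last fact we need.
\begin{itemize}
\item[(e)] The map $y\mapsto\big(\eta\mapsto\psi(\eta(y))\big)$ is an isomorphism from $H$ onto the group of characters of $H^*$.
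\end{itemize}

\subsection{Counting submodules}
The next lemma is the inductive step in the classical enumeration of the subgroups of a finite abelian $p$-group (see \cite{Del48,But94}). We recall its proof.

\begin{lemma}\label{count}
Let $K$ be a module of type $\tau$, and let $\sigma\subseteq\tau$. Let $Y\subseteq JK$ be a submodule of type $\bar\sigma$, and let $V$ be a subspace of dimension $s_1$ with $Y[1]\subseteq V\subseteq K[1]$. Then there are exactly $q^{s_2(t_1-s_1)}$ submodules $H\subseteq K$ such that $JH=Y$ and $H[1]=V$, and they all have type $\sigma$.
\end{lemma}

\begin{proof}
The last assertion follows from (a). Set $\tilde Y:=\{x\in K\mid Jx\subseteq Y\}$. Multiplication by $\theta$ maps $\tilde Y$ onto $Y$ with kernel $K[1]$. Thus the condition $JH=Y$ is equivalent to $H+K[1]=\tilde Y$, and it implies that $Y\subseteq H$. As $Y\cap K[1]\subseteq V$, the submodules to be counted correspond to the complements of $(Y+K[1])/(Y+V)$ in the $\F_q$-vector space $\tilde Y/(Y+V)$. This subspace is isomorphic to $K[1]/V$, so it has dimension $t_1-s_1$. Its codimension is $s_2$, since
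$$
|\tilde Y|=|Y|\,|K[1]|=|Y+K[1]|\,|Y[1]|.
$$
The formula follows.
\end{proof}

Summing over $V$, we see that for every $Y\subseteq JK$ of type $\bar\sigma$,
\begin{equation}\label{fibre}
\#\{H\subseteq K\text{ of type }\sigma\mid JH=Y\}=q^{s_2(t_1-s_1)}\qbi{t_1-s_2}{s_1-s_2}{q}>0,
\end{equation}
where $\qbi{\cdot}{\cdot}{q}$ is the $q$-binomial coefficient. By induction, the number which appears in Theorem~\ref{main}~(i) is therefore
$$
|\G_\sigma|=\prod_{i=1}^kq^{s_{i+1}(n-s_i)}\qbi{n-s_{i+1}}{s_i-s_{i+1}}{q}.
$$

\section{Fourier coefficients and direct summands}\label{fourier}

This section is devoted to the following special case of Theorem~\ref{main}, from which the general one will be deduced.

\begin{theorem}\label{summand}
Assume that $\tau=\sigma\cup\alpha$ for a nonzero partition $\alpha$, and that $s_1+t_1\leq n$. Then $\Phi_{\sigma,\tau}$ is injective.
\end{theorem}

We argue by contradiction. Until the end of the section, $f$ is a nonzero function on $\G_\sigma$ such that $\Phi_{\sigma,\tau}f=0$.

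\subsection{An extremal Fourier coefficient}
Consider a decomposition
\begin{equation}\label{dec}
M=A\oplus Rb_1\oplus\cdots\oplus Rb_d\qquad(d\geq0)
\end{equation}
in which each $Rb_j$ is free of rank one, so that $A$ is free of rank $n-d$. For a submodule $H\subseteq A$ and $\varphi=(\varphi_1,\dots,\varphi_d)\in(H^*)^d$, the graph
$$
H_\varphi:=\Big\{h+\sum_{j=1}^d\varphi_j(h)b_j\ \Big|\ h\in H\Big\}
$$
is a submodule of $M$ isomorphic to $H$. The symbol $\E$ denotes the average over a finite set.

\begin{definition}
Given a decomposition \eqref{dec}, a submodule $H\subseteq A$ of type $\sigma$, and elements $x_1,\dots,x_d$ of $H$, we define the \emph{Fourier coefficient}
$$
\hat f(H;x_1,\dots,x_d):=\E_{\varphi\in(H^*)^d}\ f(H_\varphi)\,\psi\Big(\sum_{j=1}^d\varphi_j(x_j)\Big).
$$
Its \emph{support} is the submodule $Rx_1+\cdots+Rx_d$ of $H$.
\end{definition}

For $d=0$, these coefficients are the values of $f$, so they are not all zero. Among all the nonzero Fourier coefficients, for all decompositions, we choose one whose support has the largest cardinality and, subject to this, for which $d$ is the smallest. From now on, $A$, $b_1,\dots,b_d$ and $x_1,\dots,x_d$ refer to this choice, and $X$ is the support.

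\begin{lemma}\label{small}
We have $d\leq s_1$. Hence the rank of $A$ is at least $t_1$, and $t_1>s_1$.
\end{lemma}

\begin{proof}
Let $\hat f(H;x_1,\dots,x_d)$ be the chosen coefficient, and suppose that $d>s_1$. By (a), we have $\dim X/JX\leq s_1$. By Nakayama's lemma, we may renumber the $x_j$ and the $b_j$ so that $x_d=\sum_{j<d}r_jx_j$ with $r_j\in R$. Using (d), take $a_j\in R$ such that $\psi(r_jr)=\psi(ra_j)$ for all $r\in R$, and set
$$
\varphi'_j(h):=\varphi_j(h)+\varphi_d(h)a_j\quad(j<d),\qquad b':=b_d-\sum_{j<d}a_jb_j.
$$
Then we have
$$
\sum_{j\leq d}\varphi_j(h)b_j=\varphi_d(h)b'+\sum_{j<d}\varphi'_j(h)b_j
\quad\text{and}\quad
\psi\Big(\sum_{j\leq d}\varphi_j(x_j)\Big)=\psi\Big(\sum_{j<d}\varphi'_j(x_j)\Big).
$$
Fix $\varphi_d$, and let $u(h):=h+\varphi_d(h)b'$. Averaging over $\varphi'_1,\dots,\varphi'_{d-1}$ gives the Fourier coefficient $\hat f(u(H);u(x_1),\dots,u(x_{d-1}))$ relative to the decomposition
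$$
M=(A\oplus Rb')\oplus Rb_1\oplus\cdots\oplus Rb_{d-1}.
$$
Its support is $u(X)$, which has the same cardinality as $X$. The chosen coefficient is the average of these over $\varphi_d$, so one of them is nonzero. This contradicts the minimality of $d$.

Finally, $n-d\geq n-s_1\geq t_1$, and $t_1=s_1+\alpha'_1>s_1$.
\end{proof}

Let $\mathcal H$ be the set of all submodules $H$ of type $\sigma$ such that $X\subseteq H\subseteq A$, and put
$$
g(H):=\hat f(H;x_1,\dots,x_d)\qquad(H\in\mathcal H).
$$
By construction, $g$ is not identically zero. It satisfies the same kind of equations as $f$.

\begin{lemma}\label{equations}
For every submodule $K$ of type $\tau$ with $X\subseteq K\subseteq A$, we have
$$
\sum_{H\in\mathcal H,\ H\subseteq K}g(H)=0.
$$
\end{lemma}

\begin{proof}
Let $\varphi\in(K^*)^d$. The module $K_\varphi$ has type $\tau$, and its submodules of type $\sigma$ are the graphs $H_{\varphi|H}$, where $H\subseteq K$ has type $\sigma$. Hence $\sum_Hf(H_{\varphi|H})=0$. We multiply this relation by $\psi(\sum_j\varphi_j(x_j))$ and we average over $\varphi$.

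If $H$ contains $X$, it contributes $g(H)$, because the restriction $K^*\to H^*$ is surjective by (c). Otherwise, some $x_j$ does not belong to $H$. By (e), the character $\eta\mapsto\psi(\eta(x_j))$ is then nontrivial on the subgroup $(K/H)^*$ of $K^*$. Translating $\varphi_j$ by this subgroup does not change $H_{\varphi|H}$, so $H$ contributes zero.
\end{proof}

\subsection{Invariance of the extremal coefficient}
We now use the maximality of $|X|$.

\begin{lemma}\label{move}
Let $H\in\mathcal H$, and let $b\in A$ be such that $Rb$ is free of rank one and $Rb\cap H=0$. Let $\eta\in H^*$ vanish on $X$, and set $H':=\{h+\eta(h)b\mid h\in H\}$. Then $H'\in\mathcal H$ and $g(H')=g(H)$.
\end{lemma}

\begin{proof}
The first assertion is clear. As $Rb$ is injective, the projection $H\oplus Rb\to Rb$ extends to $A$, and its kernel $A'$ satisfies $A=A'\oplus Rb$ and $H\subseteq A'$. We use the decomposition $M=A'\oplus Rb_1\oplus\cdots\oplus Rb_d\oplus Rb$, and we define
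$$
G(\zeta):=\E_{\varphi\in(H^*)^d}\ f(H_{(\varphi,\zeta)})\,\psi\Big(\sum_{j=1}^d\varphi_j(x_j)\Big)\qquad(\zeta\in H^*).
$$
For $y\in H$, we have
$$
\E_{\zeta\in H^*}\ G(\zeta)\,\psi(\zeta(y))=\hat f(H;x_1,\dots,x_d,y).
$$
If $y\notin X$, the support of this coefficient is larger than $X$, so the coefficient is zero. By (e) and Fourier inversion, $G$ is a linear combination of the characters $\zeta\mapsto\psi(-\zeta(y))$ with $y\in X$. Thus $G(\zeta)$ depends only on $\zeta|_X$, and $G(\eta)=G(0)=g(H)$. On the other hand, $h\mapsto h+\eta(h)b$ is an isomorphism from $H$ onto $H'$ which fixes every $x_j$, and therefore $G(\eta)=g(H')$.
\end{proof}

\begin{proposition}\label{invariance}
Let $H,H'\in\mathcal H$. If there is an isomorphism $H\to H'$ which is the identity on $X$, then $g(H)=g(H')$.
\end{proposition}

\begin{proof}
Put $E:=H[1]$, and consider the injective homomorphisms $\iota\colon H\to A$ which are the identity on $X$. We call a \emph{move} the replacement of $\iota$ by
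$$
h\longmapsto\iota(h)+\eta(h)b,
$$
where $\eta\in H^*$ vanishes on $X$, and $b\in A$ satisfies $\theta^{k-1}b\notin\iota(E)$. The last condition means that $Rb$ is free of rank one and meets $\iota(H)$ trivially. So the new map is again injective, and a move does not change $g(\iota(H))$ by Lemma~\ref{move}. It is enough to go from any $\iota$ to any other such homomorphism $\iota'$ by a sequence of moves.\smallskip

We first make $\iota$ and $\iota'$ agree on $E$. Let $e_1,\dots,e_m$ be a basis of a complement of $X[1]$ in $E$, and let $1\leq j\leq m$. Since $E/X[1]$ embeds in $H/X$ and $R$ is injective, there is $\eta\in H^*$ which vanishes on $X$ and on $e_l$ for $l\neq j$, and such that $\eta(e_j)=\theta^{k-1}$. Moreover, $A[1]=\theta^{k-1}A$. Consequently, one move replaces $\iota(e_j)$ by any prescribed vector of $A[1]\setminus\iota(E)$, without changing the other $\iota(e_l)$. Note that $A[1]\setminus\iota(E)$ is not empty, by Lemma~\ref{small}.

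Assume that $\iota(e_l)=\iota'(e_l)$ for $l<j$, and set $w:=\iota'(e_j)$. If $w\notin\iota(E)$, one move gives $\iota(e_j)=w$. If $w=\iota(e)$ with $e\in E$, then $e$ has a nonzero coordinate on some $e_l$ with $l\geq j$, because $\iota'$ is injective. We replace $\iota(e_l)$ by a vector outside $\iota(E)$. After this move, $w$ is no longer in the image of $E$, and we are back to the previous case. By induction on $j$, we obtain $\iota|_E=\iota'|_E$.\smallskip

Now the elements $b\in A$ with $\theta^{k-1}b\in\iota(E)$ form a proper submodule containing $JA$. The complement of a proper subspace of $A/JA$ spans $A/JA$. Hence $A$ has a basis $c_1,\dots,c_{n-d}$ such that $\theta^{k-1}c_l\notin\iota(E)$ for every $l$. Write
$$
\iota'(h)-\iota(h)=\sum_{l}\eta_l(h)c_l.
$$
Each $\eta_l\in H^*$ vanishes on $X+E$. We add the terms of this sum to $\iota$ one at a time. The restriction to $E$ never changes, so each of these steps is a move.
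\end{proof}

\subsection{Triangularity and proof of Theorem~\ref{summand}}
For $H,H'\in\mathcal H$, write $H'\preceq H$ if there is a homomorphism $H'\to H$ which is the identity on $X$. This relation is a preorder on $\mathcal H$.

\begin{lemma}\label{fitting}
If $H\preceq H'$ and $H'\preceq H$, then $g(H)=g(H')$.
\end{lemma}

\begin{proof}
Let $u\colon H\to H'$ and $v\colon H'\to H$ be homomorphisms which are the identity on $X$. As the modules are finite, there is $N\geq1$ such that $e:=(vu)^N$ and $e':=(uv)^N$ are idempotent. We have $ue=e'u$ and $ve'=ev$. Moreover, $vu$ is invertible on $e(H)$ and $uv$ is invertible on $e'(H')$. So $u$ induces an isomorphism $e(H)\to e'(H')$, which is the identity on $X\subseteq e(H)$. In the decompositions
$$
H=e(H)\oplus\ker e,\qquad H'=e'(H')\oplus\ker e',
$$
the modules $H$ and $H'$ have the same type, and so do $e(H)$ and $e'(H')$. Therefore $\ker e\simeq\ker e'$. We get an isomorphism $H\to H'$ which is the identity on $X$, and Proposition~\ref{invariance} applies.
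\end{proof}

\begin{proof}[Proof of Theorem~\ref{summand}]
Among the elements of $\mathcal H$ at which $g$ is nonzero, choose $H$ minimal for the preorder $\preceq$. The rank of $A$ is at least $t_1=s_1+\alpha'_1$, so by (b) there is a submodule $L\subseteq A$ of type $\alpha$ with $L\cap H=0$. The module $K:=H\oplus L$ has type $\tau$.

Let $H'\in\mathcal H$ be contained in $K$. The projection of $K$ onto $H$ shows that $H'\preceq H$. If $g(H')\neq0$, the minimality of $H$ gives $H\preceq H'$, and then $g(H')=g(H)$ by Lemma~\ref{fitting}. Thus the sum in Lemma~\ref{equations} is the product of $g(H)$ by a positive integer. This is the required contradiction.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

With the notations of Section~\ref{prelim}, condition \eqref{crit} can be rewritten as follows: for $0\leq i\leq k-1$,
\begin{equation}\label{crit2}
m_i(\tau)<m_i(\sigma)\quad\Longrightarrow\quad s_{i+1}+t_{i+1}\leq t_i.
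\end{equation}
Recall that $s_0=t_0=n$. For $i=k$, the inequality in \eqref{crit} always holds.

\subsection{Factorization along the columns and sufficiency}
We need two reductions. The first one removes a column common to $\sigma$ and $\tau$.

\begin{lemma}\label{common}
Assume that $k\geq2$ and $s_1=t_1$. If $\Phi_{\bar\sigma,\bar\tau}$ is injective for the free module of rank $s_1$ over $R/J^{k-1}$, then $\Phi_{\sigma,\tau}$ is injective for $M$.
\end{lemma}

\begin{proof}
Let $\Phi_{\sigma,\tau}f=0$, and let $F\subseteq M$ be a free submodule of rank $s_1$. The restriction of $f$ to $\G_\sigma(F)$ lies in the kernel of the incidence map of $F$. Every submodule of $F$ of type $\sigma$ or $\tau$ contains $F[1]$. By (a), the map $H\mapsto H/F[1]$ identifies $\G_\sigma(F)$ and $\G_\tau(F)$ with $\G_{\bar\sigma}(F/F[1])$ and $\G_{\bar\tau}(F/F[1])$, and it preserves inclusions. Since $F/F[1]$ is free of rank $s_1$ over $R/J^{k-1}$, the function $f$ vanishes on $\G_\sigma(F)$. By (b), every element of $\G_\sigma(M)$ lies in such an $F$.
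\end{proof}

For $0\leq j\leq k$, let $\pi(j)$ be the partition whose columns are
$$
t_1,\dots,t_j,s_{j+1},\dots,s_k.
$$
We have $\pi(0)=\sigma$ and $\pi(k)=\tau$.

\begin{lemma}\label{factor}
For $0\leq j\leq k$, we have $\Phi_{\sigma,\tau}=\Phi_{\pi(j),\tau}\circ\Phi_{\sigma,\pi(j)}$.
\end{lemma}

\begin{proof}
Let $H\subseteq K$ have types $\sigma$ and $\tau$. We must show that exactly one submodule of type $\pi(j)$ lies between them. The module $L:=H+K[j]$ satisfies $L[j]=K[j]$ and $J^jL=J^jH$, so it has type $\pi(j)$ by (a). If $L'$ is another such intermediate submodule, then $|L'[j]|=|K[j]|$. Hence $L'$ contains $K[j]$, and thus $L$. As $|L'|=|L|$, we get $L'=L$.
\end{proof}

Assume now that \eqref{crit2} holds, and that $\sigma\neq\tau$. Set $a_c:=t_c-s_c\geq0$ for $0\leq c\leq k$, so that $a_0=0$ and $m_i(\tau)-m_i(\sigma)=a_i-a_{i+1}$ for $i<k$. Let $i_1<\dots<i_r$ be the indices $i<k$ for which $a_i<a_{i+1}$, and put $i_{r+1}:=k$. We have $a_c=0$ for $c\leq i_1$, that is, $\pi(i_1)=\sigma$. Repeated use of Lemma~\ref{factor} gives
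$$
\Phi_{\sigma,\tau}=\Phi_{\pi(i_r),\pi(i_{r+1})}\circ\cdots\circ\Phi_{\pi(i_1),\pi(i_2)}.
$$

Consider one of these factors, say $\Phi_{\pi(i),\pi(j)}$ with $i=i_l$ and $j=i_{l+1}$. The partitions $\pi(i)$ and $\pi(j)$ have the same first $i$ columns $t_1,\dots,t_i$. Let $\mu$ and $\nu$ be obtained from them by deleting these columns. After $i$ applications of Lemma~\ref{common}, it suffices to prove that $\Phi_{\mu,\nu}$ is injective for the free module of rank $t_i$ over $R/J^{k-i}$.

By the choice of the indices, we have $a_{i+1}\geq a_{i+2}\geq\cdots\geq a_j\geq0$ and $a_{i+1}>0$. These numbers are thus the columns of a nonzero partition $\alpha$, and $\nu=\mu\cup\alpha$. Moreover, \eqref{crit2} gives
$$
\mu'_1+\nu'_1=s_{i+1}+t_{i+1}\leq t_i.
$$
So Theorem~\ref{summand} applies. Every factor is injective, and hence so is $\Phi_{\sigma,\tau}$.

\subsection{Vectors in the kernel and necessity}
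All the obstructions come from the following construction.

\begin{lemma}\label{kernel}
Let $F$ be a free module over a finite chain ring of length $k'$, and let $V$ be a subspace of $F[1]$. Let $\mu$ be a partition with $\mu_1\leq k'$, and let $\rho$ be an integer such that
$$
1\leq\rho\leq\min(\mu'_1,\ \dim V-\mu'_1).
$$
Then there is a nonzero function $w$ on $\G_\mu(F)$ with the following properties:
\begin{itemize}
\item[(1)] $w(Y)=0$ unless $Y[1]\subseteq V$;
\item[(2)] $\sum_{Y\subseteq Z}w(Y)=0$ for each submodule $Z\subseteq F$ such that $\dim V/(V\cap Z)<\rho$.
\end{itemize}
\end{lemma}

\begin{proof}
By (b), we can choose $Y\in\G_\mu(F)$ with $Y[1]\subseteq V$. Take a subspace $B\subseteq V$ with basis $v_1,\dots,v_\rho$ such that $B\cap Y=0$, and elements $y_1,\dots,y_\rho\in Y$ which are linearly independent modulo $JY$. Let $\psi_0$ be a nontrivial additive character of the residue field. For $\varphi\in\Hom(Y,B)$, set
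$$
\chi(\varphi):=\psi_0\Big(\sum_{j=1}^\rho\varphi(y_j)_j\Big),
$$
where $v_j$ has coefficient $\varphi(y_j)_j$ in $\varphi(y_j)$. The graphs $Y_\varphi=\{y+\varphi(y)\mid y\in Y\}$ are distinct submodules of type $\mu$, whose socles lie in $Y[1]+B\subseteq V$. We put $w(Y_\varphi):=\chi(\varphi)$, and $w:=0$ elsewhere. Then (1) holds.

Let $Z$ be as in (2). The set of those $\varphi$ for which $Y_\varphi\subseteq Z$ is either empty or a coset of $\Hom(Y,B\cap Z)$. As $\dim B=\rho$, the space $B\cap Z$ contains a nonzero vector $v=\sum_j\beta_jv_j$, with $\beta_l\neq0$, say. For any scalar $c$, some $\varphi\in\Hom(Y,B\cap Z)$ sends $y_l$ to $cv$ and the other $y_j$ to $0$, and then $\chi(\varphi)=\psi_0(c\beta_l)$. So $\chi$ is nontrivial on $\Hom(Y,B\cap Z)$, and its sum over any coset of this group is zero.
\end{proof}

Suppose that the inequality in \eqref{crit} fails for the index $i$. The integer $\rho:=m_i(\tau)+1$ then satisfies
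$$
1\leq\rho\leq\min(s_i-s_{i+1},\ s_{i+1}),
$$
and in particular $k\geq i+1$. We show by induction on $i$ that $\Phi_{\sigma,\tau}$ is not injective.\smallskip

\emph{The case $i=0$.} Apply Lemma~\ref{kernel} with $F=M$, $V=M[1]$ and $\mu=\sigma$. For $K\in\G_\tau$, we have $\dim V/(V\cap K)=n-t_1<\rho$. Hence $\Phi_{\sigma,\tau}w=0$.\smallskip

\emph{The case $i=1$.} The module $JM$ is free of rank $n$ over $R/J^{k-1}$, with socle $M[1]$. Fix a subspace $V\subseteq M[1]$ of dimension $s_1$, and apply Lemma~\ref{kernel} with $F=JM$ and $\mu=\bar\sigma$. For $H\in\G_\sigma$, define
$$
f(H):=\begin{cases}w(JH)&\text{if }H[1]=V,\\0&\text{otherwise.}\end{cases}
$$
By Lemma~\ref{count} for the module $M$, this function is nonzero. Let $K\in\G_\tau$. If $V\not\subseteq K$, it is clear that $(\Phi_{\sigma,\tau}f)(K)=0$. If $V\subseteq K$, property (1) and Lemma~\ref{count} yield
$$
(\Phi_{\sigma,\tau}f)(K)=q^{s_2(t_1-s_1)}\sum_{Y\subseteq JK}w(Y).
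$$
Now $(JK)[1]$ has codimension $t_1-t_2<\rho$ in $K[1]$, and $K[1]$ contains $V$. Thus $\dim V/(V\cap JK)<\rho$, and the sum vanishes by (2).\smallskip

\emph{The case $i\geq2$.} The pair $(\bar\sigma,\bar\tau)$ violates \eqref{crit} for the index $i-1$. By induction, there is a nonzero function $w$ on $\G_{\bar\sigma}(JM)$ such that $\Phi_{\bar\sigma,\bar\tau}w=0$. Set $f(H):=w(JH)$. By \eqref{fibre} for the module $M$, this function is nonzero. By \eqref{fibre} for $K\in\G_\tau$, the number $(\Phi_{\sigma,\tau}f)(K)$ is a multiple of $(\Phi_{\bar\sigma,\bar\tau}w)(JK)=0$.\smallskip

This completes the proof of Theorem~\ref{main}~(i).

\subsection{Duality}
By (c), the transpose of $\Phi_{\sigma,\tau}$ is the incidence map $\Phi_{\tau^c,\sigma^c}$ of $M^*$, which is a free left module over the opposite ring of $R$. This ring is also a finite chain ring of length $k$. Since $m_i(\la^c)=m_{k-i}(\la)$, condition \eqref{crit} for the pair $(\tau^c,\sigma^c)$ is exactly \eqref{critdual}. Part (ii) of Theorem~\ref{main} follows.\qed

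\medskip
\noindent
{\bf Examples.}

\noindent
1- For $k=1$, condition \eqref{crit} reads $n-t_1\geq\min(n-s_1,s_1)$, and we recover Kantor's theorem.\smallskip

\noindent
2- For $\sigma=(k^s)$, only the index $i=0$ gives a constraint, and $\Phi_{\sigma,\tau}$ is injective if and only if $t_1=s$ or $t_1\leq n-s$. This contains the theorem of \cite{LV14} together with its converse.\smallskip

\noindent
3- For $k=2$, for instance over $\Z/p^2\Z$, the map $\Phi_{\sigma,\tau}$ is injective if and only if
$$
n-t_1\geq\min(n-s_1,\ s_1)\quad\text{and}\quad t_1-t_2\geq\min(s_1-s_2,\ s_2).
$$
For $\sigma=(2,1)$ and $\tau=(2,2)$, it is never injective, and it is surjective only when $n\leq3$. So the rank is not maximal for any $n\geq4$, although $|\G_\tau|/|\G_\sigma|$ tends to infinity with $n$.

\section{Consequences on invertibility, orbits and designs}\label{consequences}

\subsection{Invertible incidence matrices}
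Over a field, the inclusion matrix between subspaces of complementary dimensions is invertible. Over a chain ring, all the nontrivial invertible cases are of a similar form. In the next statement, exponents denote multiplicities.

\begin{corollary}
Let $\sigma\subsetneq\tau\subseteq(k^n)$. Then $\Phi_{\sigma,\tau}$ is bijective if and only if
$$
\sigma=(j^u,i^{\,n-u})\quad\text{and}\quad\tau=(j^{\,n-u},i^u)
$$
for some integers $0\leq i<j\leq k$ and $0\leq u<n/2$.
\end{corollary}

\begin{proof}
Such a pair satisfies \eqref{crit} and \eqref{critdual}. Conversely, assume both conditions, and let $i<j$ be the least and the greatest indices at which the multiplicities of $\sigma$ and $\tau$ differ. As $\sigma\subseteq\tau$, we have $m_i(\tau)<m_i(\sigma)$ and $m_j(\sigma)<m_j(\tau)$. Hence
$$
m_i(\tau)\geq\sum_{c>i}m_c(\sigma)\geq m_j(\sigma)\geq\sum_{c<j}m_c(\tau)\geq m_i(\tau).
$$
All these numbers are therefore equal to the same integer $u$. So $j$ is the only possible part of $\sigma$ larger than $i$, and $i$ is the only possible part of $\tau$ smaller than $j$. The multiplicities agree outside the interval $[i,j]$, so they vanish there. This gives the stated form, and $u=m_i(\tau)<m_i(\sigma)=n-u$.
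\end{proof}

\subsection{Orbits and designs}
The map $\Phi_{\sigma,\tau}$ commutes with $\aut(M)$. Restricting it to invariant functions, we obtain an analogue of the theorem of Livingstone and Wagner \cite{LW65}.

\begin{corollary}
Assume that $\sigma\subseteq\tau$ satisfy \eqref{crit}, and let $\Gamma$ be a subgroup of $\aut(M)$. Then the permutation representation of $\Gamma$ on $\G_\sigma$ embeds in the one on $\G_\tau$. In particular, $\Gamma$ has at least as many orbits on $\G_\tau$ as on $\G_\sigma$.
\end{corollary}

Next, we say that a nonempty subset $\mathcal B\subseteq\G_\tau$ is a \emph{design of strength} $\la$ if, for every type $\mu\subseteq\la$, all the elements of $\G_\mu$ are contained in the same number of elements of $\mathcal B$. The following result extends to chain rings the generalized Fisher inequality of Ray-Chaudhuri and Wilson \cite{RW75}.

\begin{corollary}
Assume that $\sigma\subseteq\tau$ satisfy \eqref{crit}. Then every design $\mathcal B\subseteq\G_\tau$ of strength $\sigma\cup\sigma$ satisfies
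$$
|\mathcal B|\geq\prod_{i=1}^kq^{s_{i+1}(n-s_i)}\qbi{n-s_{i+1}}{s_i-s_{i+1}}{q}.
$$
\end{corollary}

\begin{proof}
Let $P$ be the matrix of $\Phi_{\sigma,\tau}$, with rows indexed by $\G_\tau$, and let $P_{\mathcal B}$ be the submatrix formed by the rows indexed by $\mathcal B$. For $H,H'\in\G_\sigma$, the entries of $P^{T}P$ and $P_{\mathcal B}^{T}P_{\mathcal B}$ at $(H,H')$ count the elements of $\G_\tau$ and of $\mathcal B$, respectively, which contain $H+H'$. This module is a quotient of $H\oplus H'$, so its type $\mu$ is contained in $\sigma\cup\sigma$. By (b) and by the design property, both counts depend only on $\mu$. A double counting of the inclusions between $\G_\mu$ and each of the two families then gives
$$
P_{\mathcal B}^{T}P_{\mathcal B}=\frac{|\mathcal B|}{|\G_\tau|}\,P^{T}P.
$$
Thus $|\mathcal B|\geq\rk P_{\mathcal B}=\rk P=|\G_\sigma|$, by Theorem~\ref{main}.
\end{proof}

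\medskip
\noindent
{\bf Remark.} For any positive integer $N$, the inclusion matrix between two isomorphism types of subgroups of $(\Z/N\Z)^n$ is the Kronecker product of the corresponding matrices for the Sylow subgroups. Hence Theorem~\ref{main} settles this case as well: the incidence map is injective if and only if \eqref{crit} holds at every prime dividing $N$, and surjective if and only if \eqref{critdual} holds at every such prime.

\end{document}
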